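\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Va}{V^{\mathrm{a}}}
\newcommand{\Xa}{X^{\mathrm{a}}}
\newcommand{\Ya}{Y^{\mathrm{a}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
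\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\thesubsection}{\arabic{section}.\alph{subsection}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}

\title{Counterexamples to Vinberg's conjectures in types $F_4$ and $E_6$ via a weighted PBW degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that the Feigin-Fourier-Littelmann-Vinberg polytopes have no analogue in types $F_4$, $E_6$, $E_7$ and $E_8$.
So Vinberg's conjectures on essential monomials cannot both hold in any exceptional type other than $G_2$, whichever homogeneous order is used.
The obstruction is a single linear inequality, which holds in the fundamental representations and leaves the anticanonical polytope with no interior lattice point.
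In type $E_6$ I also construct an explicit matrix coefficient showing that the Cartan map $\Va(2\omega_4)\to \Va(\omega_4)\otimes \Va(\omega_4)$ of PBW graded modules is not injective.
It follows that Feigin's degenerate flag variety of weight $\omega_4$ is not a flat degeneration of $E_6/P_4$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Summary of results}

This paper shows that the polyhedral theory of PBW degenerations, which works so well in types $A$ and $C$, breaks down in every exceptional type of rank greater than two.
The breakdown starts in $F_4$ and $E_6$, and it can be seen there without any computer calculation.

Let $G$ be a simple, simply connected complex group with Lie algebra $\fg=\fn^-\oplus\fb$.
Write $\Phi^+$ for the positive roots, $N$ for their number, and $e_\alpha\in\fb$, $f_\alpha\in\fn^-$ for root vectors.
Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in \cite{Bou}.
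The irreducible module $V(\lambda)$, with highest weight vector $v_\lambda$, carries the {\it PBW filtration}
\[
V(\lambda)_k:=U(\fn^-)_{\le k}\,v_\lambda .
\]
The associated graded space $\Va(\lambda)$ is a cyclic module over the polynomial ring $S(\fn^-)$.
It is therefore spanned by the monomials $f^sv_\lambda:=\prod_\alpha f_\alpha^{s_\alpha}v_\lambda$, where $s\in\Z_{\ge0}^{\Phi^+}$.

\begin{definition}\label{def:FFLV}
An {\it FFLV family} for $\fg$ is a collection of lattice polytopes $\Delta_i\subset\R_{\ge0}^{\Phi^+}$, one for each fundamental weight, with the following property.
For every dominant $\lambda=\sum\lambda_i\omega_i$, the monomials $f^sv_\lambda$ indexed by the lattice points of the Minkowski sum $\sum\lambda_i\Delta_i$ form a basis of $\Va(\lambda)$.
\end{definition}

Feigin, Fourier and Littelmann constructed such families in types $A$ and $C$ \cite{FFLA,FFLC}, confirming predictions of Vinberg \cite{Vin}.
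Extending the construction to all types has been a basic problem in the subject since then.

\begin{theorem}\label{thm:FFLV}
There is no FFLV family in type $F_4$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

Note that Definition~\ref{def:FFLV} says nothing about the shape of the inequalities cutting out $\Delta_i$, and it involves no term order.\footnote{Compatibility with the PBW filtration is essential here. String polytopes \cite{Lit,BZ} parametrize bases of $V(\lambda)$ in every type.}

The second result does not mention polytopes at all.
The embedding $V(\lambda+\mu)\subset V(\lambda)\otimes V(\mu)$ respects the filtrations, so it induces the {\it Cartan map}
\[
\Va(\lambda+\mu)\longrightarrow \Va(\lambda)\otimes \Va(\mu).
\]
In types $A$ and $C$ this map is always injective \cite{FFLA,FFLC}.

\begin{theorem}\label{thm:Cartan}
In types $E_6$, $E_7$ and $E_8$, the Cartan map $\Va(2\omega_4)\to \Va(\omega_4)\otimes \Va(\omega_4)$ is not injective.
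More precisely, its source is non-zero in some weight and degree where its target is zero.
\end{theorem}

Both theorems come from one weighting of the variables $f_\alpha$.
In types $F_4$ and $E_6$, exactly one simple root has coefficient $3$ in the highest root.
Let $\ell(\alpha)$ be the coefficient of this simple root in $\alpha$, and give $f_\alpha$ the weight $w(\alpha):=3-\ell(\alpha)$.
Let $m(\lambda)$ be the largest weighted degree of a non-zero monomial in $\Va(\lambda)$.
In Section~\ref{sec:bounds} I bound $m(\omega_i)$ for every $i$, and find that
\begin{equation}\label{eq:key}
2\sum_i m(\omega_i)\ \le\ \sum_{\alpha\in\Phi^+}w(\alpha).
\end{equation}
An FFLV family would force the opposite strict inequality, because its polytope for the anticanonical weight $2\rho$ must have an interior lattice point.
This is Section~\ref{sec:anti}.
For Theorem~\ref{thm:Cartan}, the bound in type $E_6$ is $m(\omega_4)\le7$, and in Section~\ref{sec:Cartan} I show that $m(2\omega_4)\ge15$.
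Types $E_7$ and $E_8$ follow from $E_6$ in Section~\ref{sec:Levi}.

\subsection{Vinberg's conjectures}

Here is some background on essential monomials, following \cite{GorG,FFLfav}.

Number the positive roots, and choose a monomial order on $\Z_{\ge0}^{\Phi^+}$ that is {\it homogeneous}, meaning that it refines total degree.
An exponent $s$ is {\it essential} for $\lambda$ if the ordered monomial $f^sv_\lambda\in V(\lambda)$ is not in the span of the smaller ones.
Let $\es(\lambda)$ be the set of essential exponents.
Since the order is homogeneous, $\es(\lambda)$ indexes a basis of $\Va(\lambda)$.
The pairs $(\lambda,s)$ with $s\in\es(\lambda)$ form a semigroup $\Sigma$.
Vinberg conjectured that, for suitable choices,
\begin{enumerate}
\item[(V1)] $\Sigma$ is generated by the pairs $(\omega_i,s)$ with $s\in\es(\omega_i)$, and
\item[(V2)] $\Sigma$ is saturated: it consists of all lattice points of the cone it spans.
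\end{enumerate}

Beyond types $A$ and $C$, Gornitskii proved these conjectures for $G_2$ \cite{GorG} and $D_4$ \cite{GorD}.
Backhaus and Kus found polytopes for $B_3$ \cite{BK}, and Makhlin found similar bases in type $B_n$ for a differently weighted filtration \cite{Mak}.
In the types considered here, Backhaus and Desczyk treated the multiples of the minuscule weights of $E_6$ and $E_7$ and of the weight $\omega_4$ of $F_4$ \cite{BD}.
Fourier's recent normality theorem for the related algebra of fusion products is again a result in types $A$ and $C$ \cite{Fou}.

\begin{cor}\label{cor:Vinberg}
Choose any numbering of the positive roots and any homogeneous order.
In types $E_6$, $E_7$ and $E_8$, statement (V1) is false.
In type $F_4$, at least one of (V1) and (V2) is false.
\end{cor}

\begin{proof}
If (V1) holds, then $\es(2\omega_4)=\es(\omega_4)+\es(\omega_4)$.
So every weight and degree occurring in $\Va(2\omega_4)$ occurs in $\Va(\omega_4)\otimes\Va(\omega_4)$, contrary to Theorem~\ref{thm:Cartan}.
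If (V1) and (V2) both hold, then the convex hulls of the sets $\es(\omega_i)$ are an FFLV family, contrary to Theorem~\ref{thm:FFLV}.
\end{proof}

\subsection{Degenerate flag varieties}

The commuting operators $f_\alpha$ on $\Va(\lambda)$ integrate to an action of the vector group $\C^N$.
Feigin's {\it degenerate flag variety} $\Xa(\lambda)\subset\PP(\Va(\lambda))$ is the closure of the orbit of $[v_\lambda]$ \cite{Fei}.
For complete flags I'll use the Pl\"ucker model
\[
\Ya:=\overline{\C^N\cdot([v_{\omega_i}])_i}\ \subset\ \prod_i\PP(\Va(\omega_i)).
\]
In types $A$ and $C$ these varieties are flat degenerations of flag varieties, and they have rational singularities \cite{Fei,FF,FFiL}.
They are even Schubert varieties for a larger group \cite{CL}.
This picture does not survive either.

\begin{theorem}\label{thm:geom}
\leavevmode
\begin{enumerate}
\item In type $E_6$, the variety $\Xa(\omega_4)$ has strictly smaller degree than $G/P_4\subset\PP(V(\omega_4))$.
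So it is not a flat degeneration of this projective variety.
\item In types $F_4$ and $E_6$, suppose $\Ya$ has the same Hilbert polynomial as $G/B$ with respect to $\mathcal O(1,\dots,1)$.
Then $\Ya$ does not have rational singularities.
\end{enumerate}
\end{theorem}

\begin{remark}
In type $F_4$ I do not determine which of (V1) and (V2) fails, or whether the Cartan maps are injective.
I make no claim about types $B_n$ and $D_n$, or about orders that are not homogeneous.
\end{remark}

\section{Discussion of \texorpdfstring{$\Va(\lambda)$}{the PBW graded module}}
\subsection{Representation theory background}\label{subsec:RT}

Fix $\lambda$, and abbreviate $v=v_\lambda$ and $V_k=V(\lambda)_k$, with $V_k=0$ for $k<0$.
Let $P_\lambda\subset G$ be the stabilizer of the line $\C v$, and let $\fp_\lambda$ be its Lie algebra.
The PBW theorem gives $V_k=U(\fg)_{\le k}v$.
So $P_\lambda$ preserves each $V_k$, and every $x\in\fg$ induces an operator $\bar x$ of degree one on $\Va(\lambda)$.
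We will use three immediate facts.
\begin{enumerate}
\item The operators $\bar x$ commute and generate $\Va(\lambda)$ from $v$. So a product of them is zero as soon as it kills $v$.
\item If $x\in\fp_\lambda$, then $\bar x=0$. For $\lambda=\omega_i$, this says $\bar f_\alpha=0$ unless $\alpha$ involves $\alpha_i$.
\item For $g\in P_\lambda$ and $y\in\fp_\lambda$, acting in degree zero, $g\bar xg^{-1}=\overline{g\cdot x}$ and $[y,\bar x]=\overline{[y,x]}$.
\end{enumerate}

\begin{lemma}\label{lem:defining}
Let $\fm\subset\fg$ be a subalgebra isomorphic to $\fsl_n$ or $\fsp_{2n}$, and suppose $v$ generates its defining representation.
Then $\bar x\bar y=0$ for all $x,y\in\fm$.
\end{lemma}

\begin{proof}
The defining representation equals $\fm v$, so $xyv\in\fm v\subset V_1$.
\end{proof}

For the geometric statements it is convenient to dualize.
Let $R(\lambda)$ be the space of polynomial functions on $\fn^-$ of the form
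\[
z\longmapsto\eta\bigl(\exp(\bar z)v\bigr),\qquad \eta\in\Va(\lambda)^*.
\]
Since $\Va(\lambda)$ is cyclic, $\dim R(\lambda)=\dim V(\lambda)$.
The transpose of the Cartan map is multiplication of polynomials, so $R(\lambda)R(\mu)\subset R(\lambda+\mu)$.
If we write $z=\sum z_\alpha f_\alpha$, then $R(\omega_i)$ contains the constants and each coordinate $z_\alpha$ with $\alpha$ involving $\alpha_i$.
By definition, the degree $n$ part of the homogeneous coordinate ring of $\Xa(\lambda)$ is the span $R(\lambda)^n$ of the $n$-fold products.

\subsection{The grading by level}\label{subsec:level}

Until Section~\ref{sec:Levi}, $\fg$ has type $F_4$ or $E_6$.
The two cases can be handled together by naming four consecutive nodes $a,b,c,d$ of the Dynkin diagram:
\[
(a,b,c,d)=(1,2,3,4)\ \text{ in type }F_4,\qquad (a,b,c,d)=(2,4,3,1)\ \text{ in type }E_6.
\]
The other two nodes of $E_6$ are the images of $c$ and $d$ under the diagram automorphism.

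Normalize the invariant form so that long roots have square length $2$.
The {\it level} $\ell(\beta)=(\beta,\omega_b)$ of a weight $\beta$ is its coefficient of $\alpha_b$.
It grades the Lie algebra as $\fg=\fg_{-3}\oplus\dots\oplus\fg_3$.
The following data can be read from the tables in \cite{Bou}.
\[
\begin{array}{c|c|c}
 & F_4 & E_6\\ \hline
[\fg_0,\fg_0] & \fsl_2\oplus\fsl_3 & \fsl_2\oplus\fsl_3\oplus\fsl_3\\
\fg_{-1} & \C^2\otimes S^2\C^3 & \C^2\otimes\C^3\otimes\C^3\\
\fg_{-2} & (S^2\C^3)^* & (\C^3\otimes\C^3)^*\\
\text{number of positive roots of level }0,1,2,3 & 4,\,12,\,6,\,2 & 7,\,18,\,9,\,2\\
\ell(\omega_a),\,\ell(\omega_b),\,\ell(\omega_c),\,\ell(\omega_d) & 3,\,6,\,4,\,2 & 3,\,6,\,4,\,2
\end{array}
\]
The $\fsl_2$ factor belongs to the node $a$.
So the roots of level $1$ come in pairs $\delta$, $\delta+\alpha_a$, where $\delta$ does not involve $\alpha_a$.
The roots of level $3$ are the highest root $\theta=\omega_a$ and $\theta'=\theta-\alpha_a$, and
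\[
\theta+\theta'=\omega_b.
\]

Recall that $w(\alpha)=3-\ell(\alpha)\ge0$, and put $w(s)=\sum_\alpha w(\alpha)s_\alpha$.
The table gives
\begin{equation}\label{eq:A}
A:=\sum_{\alpha\in\Phi^+}w(\alpha)=
\begin{cases}42&\text{in type }F_4,\\ 66&\text{in type }E_6.\end{cases}
\end{equation}
Suppose the monomial $f^sv$ has degree $k$ and weight $\lambda-\beta$, and has $n_j$ factors of level $j$.
Then
\begin{equation}\label{eq:w}
w(s)=3k-\ell(\beta)=3n_0+2n_1+n_2 .
\end{equation}
So $w$ depends only on degree and weight, and it defines a grading of $\Va(\lambda)$ with top degree $m(\lambda)$.
Dually, if $z_\alpha$ is given degree $w(\alpha)$, then $R(\lambda)$ is spanned by homogeneous polynomials of $w$-degree at most $m(\lambda)$, and this degree is attained.

\section{The weighted degree is small in fundamental modules}\label{sec:bounds}

The goal of this section is the following estimate.

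\begin{prop}\label{prop:bounds}
In types $F_4$ and $E_6$,
\[
m(\omega_a)\le4,\qquad m(\omega_b)\le7,\qquad m(\omega_c)\le6,\qquad m(\omega_d)\le4.
\]
\end{prop}

So $\sum_im(\omega_i)$ is at most $21$ in type $F_4$.
In type $E_6$ the nodes $c$ and $d$ count twice, and the sum is at most $31$.
Comparing with (\ref{eq:A}) gives the inequality (\ref{eq:key}) in both cases.

The proof has two parts.
First, a symmetry shows that $m(\lambda)$ is attained by a monomial of small level.
Then a few relations leave very few such monomials.

\subsection{A hidden \texorpdfstring{$\fsl_3$}{sl3} symmetry}

Let $\fs_0\cong\fsl_3$ be the subalgebra with roots $\pm\alpha_a,\pm\theta',\pm\theta$.

\begin{lemma}\label{lem:sl3}
Suppose $(\lambda,\alpha_a)=0$.
Then $\Va(\lambda)$ contains a non-zero monomial $f^sv$ with
\[
w(s)=m(\lambda)\qquad\text{and}\qquad n_1+2n_2+3n_3\le\ell(\lambda).
\]
\end{lemma}

\begin{proof}
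The point is that $e_\theta$ lowers the PBW filtration:
\[
e_\theta V_k\subset V_{k-1}.
\]
This is clear for $k=0$.
For $u\in V_{k-1}$ and $\alpha\in\Phi^+$ we have $e_\theta f_\alpha u=f_\alpha e_\theta u+[e_\theta,f_\alpha]u$.
The first term is in $V_{k-1}$ by induction.
So is the second, because $[e_\theta,f_\alpha]\in\fb$.

Let $W\subset V(\lambda)$ be the sum of the spaces $V_k\cap V(\lambda)_{\lambda-\beta}$ over all pairs $(k,\beta)$ with $3k-\ell(\beta)<m(\lambda)$.
The operator $e_\theta$ lowers $k$ by one and $\ell(\beta)$ by three, and $f_\theta$ does the reverse.
The operators $e_{\alpha_a}$ and $f_{\alpha_a}$ lie in $\fp_\lambda$, so they preserve both $k$ and $\ell(\beta)$.
Hence $W$ is an $\fs_0$-submodule.

By (\ref{eq:w}), the weights of $V(\lambda)/W$ are exactly the weights of the non-zero monomials with $w(s)=m(\lambda)$.
This quotient is a non-zero finite dimensional $\fs_0$-module.
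So one of these weights $\lambda-\beta$ pairs non-negatively with both $\theta$ and $\theta'$.
Adding the two inequalities gives $\ell(\beta)\le\ell(\lambda)$.
\end{proof}

\subsection{Relations in low levels}

\begin{lemma}\label{lem:four}
Let $\lambda$ be $\omega_b$ or $\omega_c$. Then every non-zero monomial in $\Va(\lambda)$ has $n_1\le3$.\footnote{The proof is the classical secant variety argument for the vanishing of higher fundamental forms. See \cite{LM}.}
\end{lemma}

\begin{proof}
Let $G_0\subset G$ be the connected subgroup with Lie algebra $\fg_0$, and let $M$ be the $G_0$-module generated by $v$.
The only weight of $M$ is $\omega_b$ in the first case.
In the second, its weights are $\omega_c$, $\omega_c-\alpha_c$ and $\omega_c-\alpha_c-\alpha_d$.
Each of these pairs with $\alpha_b^\vee$ to give $0$ or $1$, and $e_{\alpha_b}M=0$.
So $f_{\alpha_b}^2M=0$, and therefore $\bar x^2=0$ for every $x$ in the orbit $G_0\cdot f_{\alpha_b}$.

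This orbit consists of the non-zero tensors $t\otimes u^2$ in type $F_4$, and $t\otimes u\otimes u'$ in type $E_6$.
A general element $x\in\fg_{-1}$ is a general pair of $3\times3$ matrices, symmetric in type $F_4$, and such a pair can be simultaneously diagonalized.
So $x=x_1+x_2+x_3$ with each $x_j$ in the orbit.
The $\bar x_j$ commute and have square zero, which gives $\bar x^4=0$.
Fourth powers of general elements span $S^4(\fg_{-1})$.
\end{proof}

The next two lemmas use the same small observation.
Suppose $(\lambda,\alpha_a)=0$.
Let $\gamma\ne\alpha_a$ be a positive root of level $0$, and let $\delta$ be a root of level $1$ not involving $\alpha_a$.
Then $f_{\alpha_a}\in\fp_\lambda$ commutes with $f_\gamma$, and taking the commutator with $f_{\alpha_a}$ shows that
\begin{equation}\label{eq:adda}
\bar f_\gamma\bar f_\delta=0\quad\Longrightarrow\quad\bar f_\gamma\bar f_{\delta+\alpha_a}=0 .
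\end{equation}

\begin{lemma}\label{lem:d}
A non-zero monomial in $\Va(\omega_d)$ with $n_0>0$ has $n_0=1$ and $n_1=0$.
\end{lemma}

\begin{proof}
Deleting the node $a$ leaves $\fsp_6$ or $\fsl_6$, and $v$ generates its defining representation.
By Lemma~\ref{lem:defining}, $\bar f_\gamma\bar f_\delta=0$ whenever neither root involves $\alpha_a$.
The only positive root of level $0$ involving $\alpha_a$ is $\alpha_a$ itself, and $\bar f_{\alpha_a}=0$.
The roots of level $1$ involving $\alpha_a$ are covered by (\ref{eq:adda}).
\end{proof}

\begin{lemma}\label{lem:c}
A non-zero monomial in $\Va(\omega_c)$ with $n_0>0$ has $n_0=1$ and $n_1\le1$.
\end{lemma}

\begin{proof}
The only factors of level $0$ that can occur are $f_{\alpha_c}$ and $f_{\alpha_c+\alpha_d}$.
Call their span $Z$.
Lemma~\ref{lem:defining}, applied to the $\fsl_3$ on the nodes $c,d$, gives $n_0\le1$.

Let $K\subset\fg_{-1}$ be the span of the $f_\delta$ with $\delta$ of level $1$ and not involving $\alpha_d$.
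Deleting the nodes $a$ and $d$ leaves $\fsp_4$ or $\fsl_5$, and $v$ generates its defining representation.
So Lemma~\ref{lem:defining} and (\ref{eq:adda}) give $\bar f_{\alpha_c}\bar x=0$ for all $x\in K$.

Now move this relation with the subgroup $\SL_2\subset P_{\omega_c}$ of the node $d$.
It acts on $Z$ by the standard representation.
It also preserves $\fg_{-1}$, and the translates of $K$ span $\fg_{-1}$.
This is because every root of level $1$ is obtained from one not involving $\alpha_d$ by adding $\alpha_d$ at most twice.

Take $g,g'\in\SL_2$ and $x,x'\in K$, and consider the product $\overline{g\cdot x}\ \overline{g'\cdot x'}$.
It is killed by both $\overline{g\cdot f_{\alpha_c}}$ and $\overline{g'\cdot f_{\alpha_c}}$.
For general $g,g'$ the vectors $g\cdot f_{\alpha_c}$ and $g'\cdot f_{\alpha_c}$ span $Z$, so
\[
\bar z\ \overline{g\cdot x}\ \overline{g'\cdot x'}=0\qquad\text{for all }z\in Z.
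\]
By continuity this holds for all $g,g'$.
By linearity, $\bar z\bar y\bar y'=0$ for all $z\in Z$ and $y,y'\in\fg_{-1}$.
\end{proof}

\subsection{Proof of the bounds}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
Let's start with $\omega_a$, where $V(\omega_a)=\fg$ and $v=e_\theta$.
The space $V_2$ is $\fb$-stable and contains the lowest weight vector $f_\theta^2v$, so $V_2=\fg$.
Monomials of degree at most one have $w\le3$.
In a non-zero monomial of degree two, both factors involve $\alpha_a$.
Its weight $\theta-\beta$ is then zero, or a negative root, or a positive root not involving $\alpha_a$.
Roots of the last kind lie in a subsystem $C_3$ or $A_5$ and have level at most one.
So $\ell(\beta)\ge2$ and $w\le6-2=4$.

For the other three weights, take a monomial as in Lemma~\ref{lem:sl3} and evaluate $w=3n_0+2n_1+n_2$.

For $\omega_b$ we have $n_0=0$ and $n_1+2n_2\le6$, and $n_1\le3$ by Lemma~\ref{lem:four}.
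The largest possible value is $w=7$, at $(n_1,n_2)=(3,1)$.

For $\omega_c$ we have $n_1+2n_2\le4$.
If $n_0=0$, then $n_1\le3$ by Lemma~\ref{lem:four}, and the largest value is $w=6$, at $(n_1,n_2)=(3,0)$.
Otherwise $n_0=1$ and $n_1\le1$ by Lemma~\ref{lem:c}, and the largest value is again $w=6$, at $(n_1,n_2)=(1,1)$.

For $\omega_d$ we have $n_1+2n_2\le2$.
If $n_0=0$, this gives $w\le4$.
Otherwise $n_0=1$ and $n_1=0$ by Lemma~\ref{lem:d}, so $w=3+n_2\le4$.
\end{proof}

\section{From the fundamental weights to \texorpdfstring{$2\rho$}{the anticanonical weight}}\label{sec:anti}

Throughout this section $\fg$ has type $F_4$ or $E_6$, and $m:=\sum_im(\omega_i)$.
We know that $2m\le A$.
The only other input from representation theory is the formula $\dim V(n\rho)=(n+1)^N$.

\subsection{The interior lattice point}

I'll use Ehrhart-Macdonald reciprocity \cite{Mac}.
It says that if $\Delta\subset\R^N$ is a full dimensional lattice polytope with Ehrhart polynomial $E$, then $n\Delta$ has $(-1)^NE(-n)$ interior lattice points for every $n\ge1$.\footnote{Steinert \cite{Ste} used reciprocity in this way to show that the anticanonical weight is the one whose Newton-Okounkov body has a unique interior lattice point.}

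\begin{proof}[Proof of Theorem~\ref{thm:FFLV} in types $F_4$ and $E_6$]
Suppose $(\Delta_i)$ is an FFLV family, and let $\Delta=\sum_i\Delta_i$.
The Ehrhart polynomial of $\Delta$ is $(n+1)^N$.
So $\Delta$ is full dimensional, and $2\Delta$ has an interior lattice point $s$.
As $2\Delta$ lies in the non-negative orthant, every coordinate of $s$ is at least $1$.
Hence $w(s)\ge A$.

On the other hand, each vertex of $\Delta_i$ gives a non-zero monomial in $\Va(\omega_i)$.
So $w\le m(\omega_i)$ on $\Delta_i$, and $w\le2m$ on $2\Delta$.
A non-zero linear function does not attain its maximum at an interior point.
Then $w(s)<2m\le A$, a contradiction.
\end{proof}

\begin{remark}
In type $F_4$ our bound for $2m$ and the value of $A$ are both $42$.
So it matters that $s$ is an interior point.
\end{remark}

\subsection{The singularities of \texorpdfstring{$\Ya$}{the degenerate flag variety}}

The same argument works without a polytope.
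The interior lattice point gets replaced by a section of an adjoint line bundle.

\begin{proof}[Proof of Theorem~\ref{thm:geom}(2)]
Let $p_1,\dots,p_M$ be a $w$-homogeneous basis of the product space $\prod_iR(\omega_i)$.
Each $p_j$ has $w$-degree at most $m$.
Under the Segre embedding, $\Ya$ is the closure of the image of $[p_1:\dots:p_M]\colon\fn^-\to\PP^{M-1}$.
The span of the $p_j$ contains $1$ and all the coordinates $z_\alpha$, so this map identifies $\fn^-$ with an open subset of $\Ya$.

Suppose $\Ya$ has rational singularities and Hilbert polynomial $(n+1)^N$.
Take a projective resolution $\widetilde Y\to\Ya$ that is an isomorphism over $\fn^-$, and let $L$ be the pullback of $\mathcal O(1)$.
Then $L$ is nef and big, and $\chi(\widetilde Y,L^n)=(n+1)^N$ for all $n\in\Z$.
By Kawamata-Viehweg vanishing \cite[Theorem~4.3.1]{Laz}, $K_{\widetilde Y}\otimes L^2$ has no higher cohomology.
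So Serre duality gives
\[
h^0\bigl(\widetilde Y,K_{\widetilde Y}\otimes L^2\bigr)=(-1)^N\chi\bigl(\widetilde Y,L^{-2}\bigr)=1 .
\]
On $\fn^-$, a non-zero section is $\varphi\bigwedge_\alpha dz_\alpha$ for some non-zero polynomial $\varphi$.
Since $\widetilde Y$ is compact, the section has finite $L^2$ norm for the Fubini-Study metric on $L$:
\[
\int_{\fn^-}\frac{|\varphi|^2}{\bigl(\sum_j|p_j|^2\bigr)^2}<\infty .
\]

Let real $t\ge1$ act on $\fn^-$ by $z_\alpha\mapsto t^{w(\alpha)}z_\alpha$.
Choose a closed ball $D$ on which no coordinate vanishes and the top $w$-homogeneous component of $\varphi$ does not vanish.
For large $t$, the function $|\varphi|$ is bounded below on $t\cdot D$ by a positive constant independent of $t$.
Each $|p_j|$ is $O(t^m)$ there, and the volume of $t\cdot D$ is $t^{2A}$ times that of $D$.
So the integral over $t\cdot D$ is at least a positive constant times $t^{2A-4m}\ge1$.
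But the sets $t\cdot D$ leave every compact set, so these integrals must tend to zero.
\end{proof}

\section{The Cartan map is not injective for \texorpdfstring{$E_6$}{E6}}\label{sec:Cartan}

Now let $\fg$ have type $E_6$, so that $\omega_b=\omega_4$.

\begin{prop}\label{prop:nine}
The zero weight space of $V(2\omega_4)$ is not contained in $V(2\omega_4)_8$.
\end{prop}

Let's first see why this proves Theorem~\ref{thm:Cartan} for $E_6$.
It says that $\Va(2\omega_4)$ is non-zero in weight zero and some degree $k\ge9$.
Since $\ell(2\omega_4)=12$, this component has $w=3k-12\ge15$.
By Proposition~\ref{prop:bounds}, all of $\Va(\omega_4)\otimes\Va(\omega_4)$ has $w\le14$.

To prove the proposition I'll construct a linear functional that is odd under the diagram automorphism.
Invariant theory will then force it to vanish on $V(2\omega_4)_8$.

\subsection{An odd invariant}

The subalgebra $\fg_{-3}\oplus\fg_0\oplus\fg_3$ is a sum $\fs_0\oplus\fs_1\oplus\fs_2$ of three copies of $\fsl_3$.
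Here $\fs_0$ is as before, $\fs_1$ has simple roots $\alpha_1,\alpha_3$, and $\fs_2$ has simple roots $\alpha_6,\alpha_5$.
Let $H\subset G$ be the corresponding connected subgroup.
The orthogonal projections $\pi_j\colon\fg\to\fs_j$ are $H$-equivariant.
The diagram automorphism $\sigma$ of $\fg$ preserves the level and exchanges $\fs_1$ with $\fs_2$.

For $X,Y\in\fsl_3$, set
\[
q(X,Y):=\tr\bigl([X,Y]^2\bigr)+2\bigl(\tr(X^2)\tr(Y^2)-\tr(XY)^2\bigr).
\]
This is a quadratic form in $X\wedge Y$, invariant under all automorphisms of $\fsl_3$.
It vanishes when $X$ and $Y$ lie in the $\fsl_2$ of a root.\footnote{There is only one invariant quadratic form on $\Lambda^2\fsl_2$ up to scale, so it is enough to check $X=E_{12}$, $Y=E_{21}$. This gives $2+2(0-1)=0$.}
Define a quadratic form on $\Lambda^2\fg$ by
\[
Q(x\wedge y):=q(\pi_1x,\pi_1y)-q(\pi_2x,\pi_2y).
\]

The vector $e_\theta\wedge e_{\theta'}$ is a highest weight vector of weight $\omega_4$.
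So we can realize $V(2\omega_4)$ inside $S^2(\Lambda^2\fg)$, with highest weight vector $v=(e_\theta\wedge e_{\theta'})^2$.
Note that $\sigma v=v$.
The form $Q$ is a linear functional on $S^2(\Lambda^2\fg)$, and I'll write $\xi$ for its restriction to $V(2\omega_4)$.
By construction,
\begin{equation}\label{eq:xi}
\xi\text{ is $H$-invariant}\qquad\text{and}\qquad\xi\circ\sigma=-\xi .
\end{equation}

\begin{lemma}\label{lem:nonzero}
The functional $\xi$ is non-zero.
\end{lemma}

\begin{proof}
We compute in the subalgebra $\fso_{10}=\Lambda^2\C^{10}$ obtained by deleting node $6$.
Its simple roots are
\[
\alpha_1=\epsilon_1-\epsilon_2,\quad\alpha_3=\epsilon_2-\epsilon_3,\quad\alpha_4=\epsilon_3-\epsilon_4,\quad\alpha_5=\epsilon_4-\epsilon_5,\quad\alpha_2=\epsilon_4+\epsilon_5 .
\]
Let $u_{\pm1},\dots,u_{\pm5}$ be a basis of $\C^{10}$ of weights $\pm\epsilon_k$, with $(u_k,u_{-k})=1$.
For distinct $j,k\le3$, the element $u_j\wedge u_{-k}$ is the matrix unit $E_{jk}\in\fs_1$.

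Choose $r_1,r_2,r_3$ in the span of $u_{\pm4},u_{\pm5}$ with $(r_j,r_k)=-2\delta_{jk}$.
The vectors
\[
t_k:=u_k+u_{-k}+r_k,\qquad k=1,2,3,
\]
span an isotropic $3$-plane.
Put $x=t_1\wedge t_2$ and $y=t_1\wedge t_3$.
By Witt's theorem, $(x,y)$ is $\SO_{10}$-conjugate to $(u_1\wedge u_2,u_1\wedge u_3)$.
These are root vectors for two roots with inner product $1$.
The Weyl group of $E_6$ is transitive on such ordered pairs of roots, and $(\theta,\theta')$ is one of them.\footnote{The stabilizer of $\theta$ is $S_6$. It permutes the twenty roots having inner product $1$ with $\theta$ as it permutes the weights of $\Lambda^3\C^6$.}
So $(x\wedge y)^2$ lies in $V(2\omega_4)$, and the value of $\xi$ on it is $Q(x\wedge y)$.

Now expand $x$ and $y$.
The terms $u_{\pm j}\wedge r_k$ have level $\pm1$.
The terms $u_j\wedge u_k$ and $u_{-j}\wedge u_{-k}$ have level $\pm2$.
All of these are killed by $\pi_1$ and $\pi_2$.
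The terms $r_j\wedge r_k$ lie in $\fso_4$, which is the sum of the $\fsl_2$ of $\alpha_2$, inside $\fs_0$, and the $\fsl_2$ of $\alpha_5$, inside $\fs_2$.
The remaining terms lie in $\fs_1$.

So $\pi_2x$ and $\pi_2y$ lie in the $\fsl_2$ of $\alpha_5$, and $q(\pi_2x,\pi_2y)=0$.
Meanwhile
\[
\pi_1x=E_{12}-E_{21},\qquad\pi_1y=E_{13}-E_{31},\qquad[\pi_1x,\pi_1y]=E_{32}-E_{23}.
\]
This gives $Q(x\wedge y)=-2+2\cdot4=6$.
\end{proof}

\subsection{The order of vanishing}

\begin{proof}[Proof of Proposition~\ref{prop:nine}]
Let $\fu=\fg_{-1}\oplus\fg_{-2}\oplus\fg_{-3}$.
The space $V(2\omega_4)_8$ is spanned by the vectors $z^kv$ with $z\in\fu$ and $k\le8$.
Since $H$ contains the maximal torus, $\xi$ kills all weight spaces except the zero weight space.
So by Lemma~\ref{lem:nonzero}, it is enough to show that the polynomial
\[
\varphi(z):=\xi\bigl(\exp(z)v\bigr),\qquad z=z_1+z_2+z_3,\quad z_j\in\fg_{-j},
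\]
has no terms of degree at most $8$.

The subspace $\fg_{-3}$ is central in $\fu$ and lies in the Lie algebra of $H$, so $\varphi$ does not depend on $z_3$.
Write $\varphi=\sum\varphi_{ij}$, where $\varphi_{ij}$ has degree $i$ in $z_1$ and degree $j$ in $z_2$.
Only the zero weight contributes, so $i+2j=12$.
The condition $i+j\le8$ is then the same as $i\le4$.
By (\ref{eq:xi}), each $\varphi_{ij}$ is odd under $\sigma$.
It is also invariant under the group $\SL_3\times\SL_3$ of $\fs_1\oplus\fs_2$, since this group fixes $v$.

Identify $\fs_2$ with $\fs_1$ using $\sigma$.
By the table in Section~\ref{subsec:level}, we can write $z_1=(M_1,M_2)\in\Mat_3^2$ and $z_2=C\in\Mat_3$, with the action
\[
(g,h)\cdot(M_1,M_2,C)=\bigl(gM_1h^T,\ gM_2h^T,\ (h^T)^{-1}Cg^{-1}\bigr).
\]
The involution $\sigma$ exchanges the two copies of $\SL_3$ and fixes the $\fsl_2$ of $\alpha_2$.
By Schur's lemma, it acts on each of $\fg_{-1}$ and $\fg_{-2}$ as transposition, up to sign.
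Its fixed subalgebra is $F_4$ with the grading by level, so the fixed subspaces have dimensions $12$ and $6$.
Both signs are therefore positive.

Now consider $\psi(M_1,M_2):=\varphi_{ij}(M_1,M_2,I)$ with $i\le4$.
It is invariant under simultaneous conjugation, and
\[
\psi(M_1^T,M_2^T)=-\psi(M_1,M_2).
\]
Every conjugation invariant of a pair of matrices is a polynomial in traces of words in the two matrices \cite{Pro}.
Only words of length at most $4$ can occur in $\psi$.
In such a word, one of the two letters occurs at most twice.
So up to rotation and exchanging the letters, the word is $M_1^p$, $M_2M_1^p$ or $M_2M_1^pM_2M_1^{p'}$.
Each of these is a rotation of its own reverse, so its trace is unchanged by transposing both matrices.
Thus $\psi$ is both even and odd, and $\psi=0$.

The $\SL_3\times\SL_3$-translates of the scalar matrices are dense in $\Mat_3$, and $\varphi_{ij}$ is homogeneous in $C$.
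So $\varphi_{ij}=0$ for $i\le4$, as required.
\end{proof}

\begin{remark}
The shortest word in two letters that is not a rotation of its reverse has length six, for example $M_1^2M_2^2M_1M_2$.
So the first term allowed in $\varphi$ is $\varphi_{63}$, which has degree $9$ and $w$-degree $15$.
\end{remark}

\subsection{The degree of \texorpdfstring{$\Xa(\omega_4)$}{the degenerate variety}}

\begin{proof}[Proof of Theorem~\ref{thm:geom}(1)]
Both varieties have dimension $\dim\fu=29$.
The Hilbert function of $\Xa(\omega_4)$ is $\dim R(\omega_4)^n$, and that of $G/P_4$ is $\dim R(n\omega_4)$.
The first space is contained in the second, and its $w$-degrees are at most $7n$.

By Proposition~\ref{prop:nine}, there is a non-zero $w$-homogeneous $F\in R(2\omega_4)$ of $w$-degree at least $15$.
The space $R(\omega_4)^j$ contains all polynomials of degree at most $j$ in the $29$ coordinates on $\fu$.
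Multiplying these by $F^{8j}$ gives a subspace of $R(17j\omega_4)$ whose $w$-degrees are all at least $120j$.
It meets $R(\omega_4)^{17j}$ trivially, since $7\cdot17j=119j$.
So
\[
\dim R(17j\omega_4)-\dim R(\omega_4)^{17j}\ \ge\ \binom{j+29}{29}.
\]
The right side has degree $29$ in $j$, so the Hilbert polynomial of $\Xa(\omega_4)$ has the smaller leading coefficient.
\end{proof}

\section{Obtaining \texorpdfstring{$E_7$}{E7} and \texorpdfstring{$E_8$}{E8} from \texorpdfstring{$E_6$}{E6}}\label{sec:Levi}

Finally, let $\fg$ have type $E_7$ or $E_8$.
The nodes $1,\dots,6$ give a subalgebra $\fg'$ of type $E_6$, with positive roots $\Psi\subset\Phi^+$.
Let $\lambda$ be a dominant weight supported on these nodes.
The weight spaces $V(\lambda)_{\lambda-\beta}$ with $\beta\in\Z\Psi$ add up to the irreducible $\fg'$-module of highest weight $\lambda$.
A sum of positive roots lies in $\Z\Psi$ only if every summand lies in $\Psi$.
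So the PBW filtrations for $\fg$ and $\fg'$ agree on these weight spaces.
In other words, the part of $\Va(\lambda)$ with weights in $\lambda-\Z\Psi$ is the PBW graded module for $\fg'$.
The same is true of $\Va(\lambda)\otimes\Va(\mu)$.
The weight and degree found in Section~\ref{sec:Cartan} therefore prove Theorem~\ref{thm:Cartan} for $\fg$.

Next, suppose $(\Delta_i)$ is an FFLV family for $\fg$.
Each $\Delta_i$ contains the origin and lies in the non-negative orthant.
So $\Delta_i':=\Delta_i\cap\R^\Psi$ is a non-empty face of $\Delta_i$, and
\[
\Bigl(\sum_{i\le6}\lambda_i\Delta_i\Bigr)\cap\R^\Psi=\sum_{i\le6}\lambda_i\Delta_i' .
\]
The lattice points of this polytope index exactly the basis monomials with weights in $\lambda-\Z\Psi$.
Then $\Delta_1',\dots,\Delta_6'$ is an FFLV family for $E_6$, which we have ruled out.
This completes the proof of Theorem~\ref{thm:FFLV}.

\end{document}
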